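# A Paulin theorem for sublinearly Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a cross-ratio on all quadruples in the sublinearly Morse boundary of a proper geodesic space. For cocompact spaces with at least three boundary points, a bijection of boundaries is induced by a quasi-isometry if and only if it is quasi-Möbius for this cross-ratio. One distortion function suffices, and no continuity, stability or curvature hypothesis is needed. We also prove a convergence property for the boundary action, and show that the boundary of a non-hyperbolic cocompact space is meagre in itself.

## 1. Introduction

All spaces are proper and geodesic. The function $\kappa:[0,\infty)\to[1,\infty)$ is concave, nondecreasing and sublinear. The $\kappa$-Morse boundary $\partial_\kappa X$ of Qing, Rafi and Tiozzo [QR, QRT] is a metrizable quasi-isometry invariant of $X$. For $\kappa\equiv1$ its underlying set is the Morse boundary.

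### Previous results

**Rigidity.** Paulin [P] proved that quasi-Möbius homeomorphisms between boundaries of cocompact hyperbolic spaces come from quasi-isometries. Charney, Cordes and Murray [CCM] extended this to Morse boundaries; see [MR, L2, HL] for related results. Qing and Zalloum [QZ] deduced a version for cocompact CAT(0) spaces with at least three boundary points: a homeomorphism of $\kappa$-boundaries comes from a quasi-isometry if and only if it is *stable* and *successively quasi-Möbius*.

The conditions in [CCM, QZ] are imposed one Morse gauge at a time. Each stratum must map into a stratum, and each has its own distortion function. Qing and Zalloum call their theorem "far from satisfying" for this reason, and point out that no result directly characterizes quasi-Möbius maps of $\kappa$-boundaries. A quasisymmetric rigidity statement in early versions of [Ba] has been withdrawn.

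**Dynamics.** Qing and Zalloum proved minimality and weak north–south dynamics for CAT(0) groups. Garcia, Qing and Vest [GQV] extended these results to finitely generated groups. For the Morse boundary, see Cashen–Mackay [CM] and the uniform convergence theorem of Liu [L1].

**Compactness.** For CAT(0) groups, a nonempty $\kappa$-boundary is compact exactly when the group is hyperbolic [QZ]. For general finitely generated groups, the corresponding statement was known for the Morse boundary [CD, CM].

### New results

A *$q$-path*, for $q\ge1$, is a 1-Lipschitz map $\gamma$ from a closed interval to $X$ such that
$$|s-t|\le q\big(d(\gamma(s),\gamma(t))+1\big)\quad\text{for all }s,t.$$
According to its domain we call it a $q$-segment, $q$-ray or $q$-line. A *pair* is a two-element subset of $\partial_\kappa X$. For pairs $\ell,\ell'$ and $x\in X$, put
$$\nu_x(\ell)=\inf\{q:\text{some $q$-line joining the points of $\ell$ passes through }x\},$$
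$$(\ell\,|\,\ell')=\inf_{x\in X}\max\{\nu_x(\ell),\nu_x(\ell')\}.$$
The *cross-ratio* $(\ell|\ell')$ measures how far from geodesic two lines with these endpoints must be in order to meet.

A bijection $f$ between subsets of boundaries is *quasi-Möbius* if there is one nondecreasing function $\psi:[1,\infty)\to[1,\infty)$ such that, for all disjoint pairs,
$$(f\ell\,|\,f\ell')\le\psi\big((\ell|\ell')\big)\qquad\text{and}\qquad(\ell|\ell')\le\psi\big((f\ell\,|\,f\ell')\big).\tag{1.1}$$

**Theorem A.** *Let $Z\subset\partial_\kappa X$ and $W\subset\partial_\kappa Y$ each have at least three points and be invariant under a cocompact group of isometries. For a bijection $f:Z\to W$ the following are equivalent.*

1. *$f$ is induced by a quasi-isometry $h:X\to Y$.*
2. *$f$ satisfies (1.1) with $\psi$ linear.*
3. *$f$ is quasi-Möbius.*

*The quasi-isometry $h$ is unique up to bounded distance.*

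The main case is $Z=\partial_\kappa X$ and $W=\partial_\kappa Y$, which gives the characterization missing from [QZ]. The theorem is new even for CAT(0) groups, and even for $\kappa\equiv1$. It does not assume that $X$ contains a Morse ray. It shows that if $G$ is finitely generated and $|\partial_\kappa G|\ge3$, then the quasi-isometry group of $G$ is the group of quasi-Möbius permutations of $\partial_\kappa G$.

In the next theorem $o$ is a base point. Convergence of points of $X$ to the boundary is defined in §2.4.

**Theorem B.** *Let $G$ be a group acting by isometries on $X$.*

1. *If $G$ acts properly, then it acts properly discontinuously on the space of distinct triples of $\partial_\kappa X$.*
2. *Suppose $g_no\to\xi\in\partial_\kappa X$. After passing to a subsequence, there is $\eta$ such that $g_n\to\xi$ uniformly on compact subsets of $\partial_\kappa X\setminus\{\eta\}$. If $g_n^{-1}o$ converges to a boundary point, that point serves as $\eta$ for the whole sequence.*
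3. *If $G$ acts cocompactly and $X$ is not hyperbolic, then every compact subset of $\partial_\kappa X$ has a translate inside every nonempty open subset.*

Part (2), applied to the powers of a Morse isometry, gives weak north–south dynamics. Part (3), applied to single points, gives minimality.

**Theorem C.** *For an unbounded cocompact space $X$ the following are equivalent.*

1. *$X$ is hyperbolic.*
2. *$\partial_\kappa X$ is nonempty and compact.*
3. *$\partial_\kappa X$ is not meagre in itself.*
4. *Every geodesic ray from $o$ is $\kappa'$-Morse for some sublinear $\kappa'$, which may depend on the ray.*

Thus a nonempty $\kappa$-boundary of a non-hyperbolic finitely generated group is not Baire, is not completely metrizable, and is nowhere locally compact.

As in [P, CCM], we recover points of $X$ from boundary triples. Those proofs use uniformly thin triangles, and in [CCM] stability guarantees that image triangles remain uniformly thin. Our substitute is Proposition 3.1, which applies to arbitrary pairs, with no control on their Morse gauges.

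## 2. Paths and the boundary

### 2.1. Conventions

Write $|x|=d(o,x)$ and call it the *norm* of $x$. A *path* is a 1-Lipschitz map from a closed interval, and its *duration* is the length of that interval. We write $[x,y]$ for a unit-speed geodesic and $\alpha\cdot\beta$ for concatenation.

Limits of paths are locally uniform. By Arzelà–Ascoli, $q$-paths from $o$ whose durations are infinite or tend to infinity have a subsequence converging to a $q$-ray.

We use three elementary operations.

* **Surgery** (compare [QR, Lemma 2.5]). Let $p$ be a point of a $q$-path $\gamma$ nearest to $z$. Then $[z,p]$, followed by either half of $\gamma$, is a $3q$-path. Indeed, for $w\in[z,p]$ and $y\in\gamma$ we have $d(w,p)\le d(w,y)$ and $d(p,y)\le2d(w,y)$.
* **Spurs.** Suppose $x$ is within $D$ of a $q$-path. Inserting a geodesic to $x$ and back gives a $q'$-path through $x$, where $q'$ depends only on $q$ and $D$.
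* **Taming.** Let $h$ be a $(K,K)$-quasi-isometric embedding and $\gamma$ a $q$-ray or $q$-line. Join consecutive points $h(\gamma(j))$, $j\in\mathbb Z$, by geodesics, each traversed in time $2K$. The result is a $10K^3q$-path within Hausdorff distance $2K$ of $h\circ\gamma$. Indeed, two of its points at distance $d$ have parameters differing by at most $2Kq(K(d+3K)+1)+2K$.

For a geodesic ray $a$ from $o$, put
$$N(a,k)=\{x:d(x,a)\le k\kappa(|x|)\}.$$
The triangle inequality gives
$$d\big(x,a(|x|)\big)\le2d(x,a).\tag{2.1}$$

### 2.2. The boundary

We use the following definitions and facts from [QRT, §§3–4]. For a continuous quasi-geodesic ray $\beta$ from $o$, let $\beta_r$ be its first point of norm $r$, and let $\beta|_r$ be its initial segment up to $\beta_r$.

**(F1)** A point $\xi\in\partial_\kappa X$ is a class of continuous quasi-geodesic rays from $o$. It contains a geodesic ray, and we call any such ray $a$ a *representative* of $\xi$. A quasi-geodesic ray from $o$ belongs to $\xi$ exactly when it lies in some $N(a,k)$.

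**(F2)** A geodesic ray $a$ from $o$ represents a point of $\partial_\kappa X$ exactly when it is *$\kappa$-Morse*. This means that it satisfies the following equivalent conditions.

* (I) There is a function $m(q,Q)\ge\max\{q,Q\}$ with the following property. For every $r>0$ and sublinear $\kappa'$ there is $R$ such that each $(q,Q)$-quasi-geodesic ray $\beta$ from $o$ with $m(q,Q)\le r/(2\kappa(r))$ and $d(\beta_R,a)\le\kappa'(R)$ satisfies $\beta|_r\subset N(a,m(q,Q))$.
* (II) There is a function $m'$ such that each $(q,Q)$-quasi-geodesic segment with endpoints on $a$ lies in $N(a,m'(q,Q))$.

**(F3)** The space $\partial_\kappa X$ is metrizable. A neighbourhood basis at $\xi$ consists of the sets $U(a,r)$, $r>0$. Here $\eta\in U(a,r)$ if every $(q,Q)$-quasi-geodesic $\beta\in\eta$ with $m(q,Q)\le r/(2\kappa(r))$ satisfies $\beta|_r\subset N(a,m(q,Q))$.

**(F4)** A quasi-isometry $h$ induces a homeomorphism $\partial h$ of boundaries by acting on rays.

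A quasi-geodesic ray with any initial point *ends at* $\xi$ if it lies in some $N(a,k)$. We use the same term for any path sharing a tail with such a ray.

Put $M_a(q)=m'(3q,1)$. Every $3q$-segment with endpoints on $a$ then lies in $N(a,M_a(q))$.

**Lemma 2.1.** *Let $a$ represent $\xi$, let $\gamma$ be a $q$-path from $o$, and let $M=M_a(q)$.*

(a) *If $d(a(t),\gamma)\le t-r$ for some $t$, then $\gamma[0,r]\subset N(a,M)$.*

(b) *If $\gamma$ contains a point $x\in N(a,k)$, and $|x|$ is large in terms of $k$, then $\gamma[0,|x|/2]\subset N(a,M)$.*

(c) *If $\gamma$ is a ray, the following are equivalent: $\gamma$ ends at $\xi$; the function $t-d(a(t),\gamma)$ is unbounded; $\gamma\subset N(a,M)$.*

*Proof.* (a) A point $p\in\gamma$ nearest to $a(t)$ has norm at least $r$. By surgery, following $\gamma$ to $p$ and then $[p,a(t)]$ gives a $3q$-segment with endpoints on $a$.

(b) By (2.1), $d(a(|x|),\gamma)\le2k\kappa(|x|)\le|x|/2$. Apply (a).

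(c) The first condition implies the second by (2.1). The second implies the third by (a), and the third implies the first by definition. ∎

**Lemma 2.2.** *Let $a,b$ represent distinct points $\xi,\eta$.*

(a) *The set $N(a,k)\cap N(b,k)$ is bounded for every $k$.*

(b) *Every $q$-line from $\xi$ to $\eta$ lies in $N(a,M_a(3q))\cup N(b,M_b(3q))$.*

(c) *Every triple of distinct boundary points has a* centre, *that is, a point lying on a 3-line for each of its three pairs.*

*Proof.* (a) A point $x$ in the intersection satisfies $d(a(|x|),b)\le3k\kappa(|x|)$. By Lemma 2.1(c), $|x|-d(a(|x|),b)$ is bounded. Hence $|x|$ is bounded.

(b) Perform surgery at a point of the line nearest to $o$. Apply Lemma 2.1(c) to the two resulting rays.

(c) Let $a,b,c$ be representatives. Let $y_n\in[a(n),b(n)]$ be nearest to $c(n)$. By surgery, any two of $a(n),b(n),c(n)$ are joined by a 3-segment through $y_n$.

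Split the segment from $a(n)$ to $b(n)$ at a point nearest to $o$. By surgery, its halves lie in $N(a,k)$ and $N(b,k)$ respectively, with $k$ independent of $n$. The splitting points are bounded by (a). The same holds for the other two segments.

Each $y_n$ therefore lies in at least two of the three neighbourhoods, so $(y_n)$ is bounded. Parametrize the segments from their splitting points and pass to a subsequential limit. ∎

When $|\partial_\kappa X|\ge3$, part (c) and spurs show that all $\nu_x(\ell)$ and $(\ell|\ell')$ are finite. Part (c) also gives $(\ell|\ell')\le3$ whenever $\ell\cap\ell'\ne\emptyset$.

### 2.3. Tightening

**Lemma 2.3.** *Let $\gamma:[0,L]\to X$ be a path and let $K\ge1$. There is a $K$-segment $\gamma'$ with the same endpoints such that each $x\in\gamma'$ satisfies $d(x,\gamma(t))\le(t+1)/K$ for some $t\in[0,L]$.*

*Proof.* Consider finite concatenations from $\gamma(0)$ to $\gamma(L)$ of two kinds of pieces. A *cheap* piece is a subpath of $\gamma$, in either direction, and costs its duration. An *expensive* piece is a geodesic, and costs $K$ times its duration. Choose $\gamma'$ with total cost within 1 of the infimum.

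Compare any subpath of $\gamma'$ with the expensive piece joining its endpoints. Its cost, and hence its duration, is at most $Kd+1$, where $d$ is the distance between those endpoints. So $\gamma'$ is a $K$-segment.

A point $x\in\gamma'\setminus\gamma$ lies in a maximal run of expensive pieces, with endpoints $\gamma(s),\gamma(t)$ for some $s\le t$. Comparison with the cheap piece between them shows that this run has duration at most $(t-s+1)/K$. ∎

**Lemma 2.4.** *Let $a$ be a $\kappa$-Morse geodesic ray from $o$, and let $\gamma$ be a path of duration $L$ from $a(s)$ to $a(t)$. For $s\le u\le t$ and $K\ge1$,*
$$d(a(u),\gamma)\le\frac{L+1}K+2M_a(K)\kappa(u).$$

*Proof.* The segment $\gamma'$ of Lemma 2.3 lies in $N(a,M_a(K))$ and contains a point of norm $u$. Apply (2.1) to that point. ∎

A path $\gamma$ from $o$ is *$C$-escaping* if $t\le C(|\gamma(t)|+1)$ for all $t$. Every $C$-path from $o$ is $C$-escaping. A *$C$-bridge* is a path $\delta$ of duration at most $C\,d(o,\delta)$; duration zero is allowed.

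**Lemma 2.5.** *Let $C\ge1$.*

(a) *Let $\alpha,\beta$ be $C$-escaping, and let $\delta$ be a $C$-bridge from the endpoint of $\alpha$ to $\beta(t_0)$. Then $\alpha\cdot\delta$, followed by the part of $\beta$ after $t_0$, is $8C^3$-escaping.*

(b) *Let $0<\varepsilon<1$ and $K=4C/\varepsilon$. If $\gamma$ is a $C$-escaping path from $o$ to $z\in X\cup\partial_\kappa X$, then there is a $K$-path $\gamma'$ from $o$ to $z$ with*
$$d(x,\gamma)\le\varepsilon(|x|+1)\quad\text{for all }x\in\gamma'.$$

*Proof.* (a) Put $\rho=d(o,\delta)$. The points of $\delta$ have norms in $[\rho,(C+1)\rho]$, so $\alpha\cdot\delta$ has duration at most $3C^2(\rho+1)$. This proves the required inequality on $\delta$. For $t\ge t_0$ we have $t\ge\rho$. So $\beta(t)$ is reached by time
$$3C^2(t+1)+t\le8C^3(|\beta(t)|+1).$$

(b) Suppose $z\in X$, and apply Lemma 2.3. For $x\in\gamma'$ and the corresponding $t$, the distance $D=d(x,\gamma(t))$ satisfies
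$$KD\le t+1\le C(|x|+D+1)+1.$$
This gives $D\le\varepsilon(|x|+1)$.

If $z\in\partial_\kappa X$, apply this to the segments $\gamma[0,n]$ and take a subsequential limit. The limit ends at $z$ by Lemma 2.1(b). ∎

### 2.4. Convergence

Let $z_n\in X\cup\partial_\kappa X$ eventually leave every bounded subset of $X$. We write $z_n\to\xi$ if, for every $q$, every subsequential limit of $q$-paths from $o$ to $z_n$ ends at $\xi$. This property passes to subsequences. By Arzelà–Ascoli, a sequence has at most one limit.

**Proposition 2.6.** *Let $a$ represent $\xi$.*

(a) *For sequences in $\partial_\kappa X$, this is convergence in the topology of (F3).*

(b) *If $z_n\in N(a,k)$ and $|z_n|\to\infty$, then $z_n\to\xi$.*

(c) *Suppose $z_n\to\xi$, and $y_n\in X$ satisfy $|y_n|\to\infty$. Suppose that, for a fixed $C$, each $y_n$ is joined by a $C$-bridge to a point on a $C$-path from $o$ to $z_n$. Then $y_n\to\xi$.*

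*Proof.* (a) Suppose $z_n$ converges to $\xi$ topologically, and let $\beta_n$ be $q$-rays from $o$ to $z_n$. For each large $r$, eventually $\beta_n[0,r]\subset N(a,m(q,1))$. So every subsequential limit ends at $\xi$.

Conversely, suppose $z_n\to\xi$, but $z_n\notin U(a,r)$ along a subsequence. Choose $(q_n,Q_n)$-quasi-geodesics $\beta_n\in z_n$ witnessing this. Since $q_n,Q_n\le r$, taming gives $q$-rays $\beta_n'$ from $o$ within Hausdorff distance $2r$ of $\beta_n$, with $q$ independent of $n$. A subsequence converges to a ray in $N(a,M_a(q))$.

Put $D=2r+1$ and $\kappa'(t)=D+M_a(q)\kappa(t+D)$. Let $R$ be given by (I). For large $n$, the point $(\beta_n)_R$ is within $D$ of the limit ray, hence within $\kappa'(R)$ of $a$. Now (I) contradicts the choice of $\beta_n$.

(b) This follows from Lemma 2.1(b).

(c) Suppose $q$-segments $\alpha_n$ from $o$ to $y_n$ converge, along a subsequence, to $\alpha$. By Lemma 2.5(a), they extend to uniformly escaping paths $\gamma_n$ from $o$ to $z_n$. These also converge to $\alpha$.

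Apply Lemma 2.5(b) with $\varepsilon=1/4$. A subsequential limit $\gamma'$ of the resulting paths ends at $\xi$, so it lies in some $N(a,k)$. Points of $\gamma_n$ with bounded norm have bounded parameter. Hence the inequality of Lemma 2.5(b) passes to the limit: $d(x,\alpha)\le(|x|+1)/4$ for $x\in\gamma'$. Taking $|x|=t$ gives
$$d(a(t),\alpha)\le2k\kappa(t)+(t+1)/4.$$
By Lemma 2.1(c), $\alpha$ ends at $\xi$. ∎

## 3. The crossing proposition

In a tree, a line that meets two different branches at $o$ passes through $o$. The following analogue allows two different lines with the same endpoints.

**Proposition 3.1.** *Let $a,b$ represent distinct points $\xi,\eta$, and let $q,k\ge1$. There is $q'$ with the following property. If a pair $\ell$ is joined by a $q$-line meeting $N(a,k)$ and by a $q$-line meeting $N(b,k)$, then $\nu_o(\ell)\le q'$.*

*Proof.* Suppose not. Take pairs $\ell_n$ with $\nu_o(\ell_n)\to\infty$, joined by $q$-lines $\lambda_n$ meeting $N(a,k)$ and $\mu_n$ meeting $N(b,k)$. By spurs, the distances from $o$ to both lines tend to infinity. After passing to a subsequence and possibly exchanging $a$ and $b$, we may assume
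$$r_n:=d(o,\lambda_n)\le d(o,\mu_n).$$
Put $Q=3q$ and $\varepsilon=1/(10q)$. We will construct lines through $o$ joining $\ell_n$, with constants independent of $n$.

**Step 1: three rays.** Let $p_n\in\lambda_n$ be nearest to $o$. Following $[o,p_n]$ by the two halves of $\lambda_n$ gives $Q$-rays $\alpha_n^+$ and $\alpha_n^-$. Since $\lambda_n$ is a $q$-line and $[o,p_n]$ lies in the ball of radius $r_n$ about $o$,
$$d(x,\alpha_n^\mp)\ge\frac{|x|-r_n}q-1\qquad\text{for }x\in\alpha_n^\pm.\tag{3.1}$$
In the same way, form a $Q$-ray $\beta_n$ from $o$ using a half of $\mu_n$ that meets $N(b,k)$.

All three rays are geodesic on $[0,r_n]$, and $\alpha_n^+=\alpha_n^-$ there. By Lemma 2.1(b), for large $n$,
$$\alpha_n^\pm[0,r_n/2]\subset N(a,M_a(Q)),\qquad\beta_n[0,r_n/2]\subset N(b,M_b(Q)).\tag{3.2}$$
After passing to a subsequence, $\alpha_n^\pm\to\alpha$ and $\beta_n\to\beta$, where $\alpha$ represents $\xi$ and $\beta$ represents $\eta$. By Lemma 2.1(c), there is $T\ge1$ with $d(\beta(t),\alpha)>t/2$ for all $t\ge T$.

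**Step 2: the first close approach.** Let $t_n$ be the first time $t\ge T$ at which
$$d\big(\beta_n(t),\alpha_n^+\cup\alpha_n^-\big)\le\varepsilon|\beta_n(t)|.$$
Such a time exists by (2.1), because $\beta_n$ ends at the same point as one of $\alpha_n^\pm$. Moreover $t_n\to\infty$, since a bounded subsequence would contradict the choice of $T$ in the limit.

Put $w_n=\beta_n(t_n)$ and $\rho_n=|w_n|$, so that $\rho_n\to\infty$. Relabel the signs so that some $y_n\in\alpha_n^+$ satisfies $d(w_n,y_n)\le\varepsilon\rho_n$.

We claim that
$$\rho_n/r_n\to\infty.\tag{3.3}$$
Otherwise, along a subsequence, $\rho_n\le Cr_n$ for some $C\ge1$. Put
$$s_n=\tfrac12\min\{\rho_n,r_n\}\ge\frac{\rho_n}{2C},\qquad z_n=\alpha_n^+(s_n).$$
By (3.2) and Proposition 2.6(b), $z_n\to\xi$.

Travel from $w_n$ along $[w_n,y_n]$, and then backwards along $\alpha_n^+$ to $z_n$. This path has duration $O(\rho_n)$. It stays at distance at least $s_n$ from $o$, because $\alpha_n^+$ is geodesic up to time $r_n$ and has norm at least $r_n$ afterwards. It is therefore a bridge with uniform constant, and Proposition 2.6(c) gives $w_n\to\xi$.

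But the $Q$-segments $\beta_n[0,t_n]$ from $o$ to $w_n$ converge to $\beta$, which ends at $\eta\ne\xi$. This contradiction proves (3.3).

**Step 3: switching.** Let $\gamma_n$ be $\beta_n[0,t_n]\cdot[w_n,y_n]$ followed by the tail of $\alpha_n^+$ from $y_n$. Since $[w_n,y_n]$ is a 1-bridge, $\gamma_n$ is $8Q^3$-escaping. We claim that, for large $n$,
$$d(x,\alpha_n^-)\ge\varepsilon|x|-T\qquad\text{for all }x\in\gamma_n.\tag{3.4}$$

* On $\beta_n[0,t_n]$ this follows from the minimality of $t_n$, together with $|\beta_n(t)|\le T$ for $t\le T$.
* A point $x$ on the tail has $|x|\ge|y_n|/Q-1$. By (3.3), this is at least $2r_n$ for large $n$. Then (3.1) gives $d(x,\alpha_n^-)\ge5\varepsilon|x|-1$.
* A point $x\in[w_n,y_n]$ has $|x|\le1.1\rho_n$. The previous estimate, applied at $y_n$, gives
$$d(x,\alpha_n^-)\ge5\varepsilon(0.9\rho_n)-1-\varepsilon\rho_n\ge\varepsilon|x|-1.$$

This proves (3.4).

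**Step 4: a line through $o$.** Apply Lemma 2.5(b) to $\gamma_n$ with $\varepsilon/4$ in place of $\varepsilon$. We obtain a $K$-ray $\gamma_n'$ from $o$ ending at the same point as $\alpha_n^+$, with $K$ independent of $n$. By (3.4),
$$d(x,\alpha_n^-)\ge\tfrac\varepsilon2|x|-T-1\qquad\text{for }x\in\gamma_n'.$$
Let $x=\gamma_n'(t)$, $y=\alpha_n^-(s)$ and $D=d(x,y)$. Then $|x|\le2(D+T+1)/\varepsilon$ and $|y|\le|x|+D$. Hence
$$s+t\le K(|x|+1)+Q(|y|+1)\le q'(D+1)$$
for some $q'\ge\max\{K,Q\}$ independent of $n$.

Thus $\alpha_n^-$ and $\gamma_n'$ form a $q'$-line through $o$ joining the points of $\ell_n$. This contradicts $\nu_o(\ell_n)\to\infty$. ∎

## 4. Rigidity

The three pairs in a triple are its *sides*. A set $\mathcal P$ of pairs in $\partial_\kappa X$ is *ample* if there are a triple $\tau$ and a cocompact group of isometries $G$ such that $\mathcal P$ contains the sides of $g\tau$ for every $g\in G$.

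Given such $\tau$ and $G$, choose for each $x\in X$ an element $g_x\in G$ with $d(g_xo,x)$ uniformly bounded. Put $\tau_x=g_x\tau$, and let $S_x$ be its set of sides.

**Lemma 4.1.** *The following bounds are uniform in $x,x'\in X$ and in the pair $\ell$.*

(a) *The numbers $\nu_x(e)$, for $e\in S_x$, are bounded.*

(b) *$d(x,x')$ is bounded in terms of $\max_{e\in S_x}\nu_{x'}(e)$.*

(c) *$\nu_x(\ell)$ is bounded in terms of $\max_{e\in S_x}(\ell|e)$.*

*Proof.* By spurs and invariance under isometries, it suffices to treat $x=o$ and $\tau_x=\tau$. Part (a) is then clear.

Let $a_1,a_2,a_3$ represent the points of $\tau$. Given $q$, Lemma 2.2(b) provides $k$ such that every $q$-line for the side $ij$ lies in $N(a_i,k)\cup N(a_j,k)$.

If $\nu_{x'}(e)<q$ for all three sides, then $x'$ lies in two of these neighbourhoods. Lemma 2.2(a) gives (b).

If $(\ell|e)<q$ for all three sides, then each of the three unions meets some $q$-line joining $\ell$. So at least two of the neighbourhoods meet such lines. Proposition 3.1 gives (c). ∎

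**Theorem 4.2.** *Let $f:Z\to W$ be a bijection between subsets of $\partial_\kappa X$ and $\partial_\kappa Y$. Let $\mathcal P$ be a set of pairs in $Z$ such that $\mathcal P$ and $f\mathcal P$ are ample. Suppose (1.1) holds for all $\ell,\ell'\in\mathcal P$. Then there is a quasi-isometry $h:X\to Y$ with $\partial h(\ell)=f\ell$ for all $\ell\in\mathcal P$.*

*Proof.* Choose triples $\tau_x$ with sides $S_x\subset\mathcal P$ as above. Likewise choose triples $\tau'_y$ with sides $S'_y\subset f\mathcal P$ for $y\in Y$. Using Lemma 2.2(c), let $h(x)$ be a centre of $f\tau_x$, and let $\bar h(y)$ be a centre of $f^{-1}\tau'_y$.

**Step 1.** We prove the following statement.

> $(*)$ The numbers $\nu_x(\ell)$ and $\nu_{h(x)}(f\ell)$ are bounded in terms of each other, uniformly in $x\in X$ and $\ell\in\mathcal P$.

Put $y=h(x)$. For $e\in S_x$ we have $\nu_y(fe)\le3$, so
$$(f\ell\,|\,fe)\le\max\{\nu_y(f\ell),3\}.$$
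By (1.1) and Lemma 4.1(c), $\nu_x(\ell)$ is bounded in terms of $\nu_y(f\ell)$.

Apply this to the pairs $f^{-1}e'$, for $e'\in S'_y$. By Lemma 4.1(a) in $Y$, we get $\nu_x(f^{-1}e')\le C$ for a uniform constant $C$. For any $\ell\in\mathcal P$ it follows that
$$(\ell\,|\,f^{-1}e')\le\max\{\nu_x(\ell),C\}.$$
By (1.1) and Lemma 4.1(c) in $Y$, $\nu_y(f\ell)$ is bounded in terms of $\nu_x(\ell)$. This proves $(*)$. The analogous statement holds for $\bar h$ and $f^{-1}$.

**Step 2: $h$ is a quasi-isometry.** Suppose $d(x,x')\le1$, and let $e'\in S'_{h(x)}$. Since $\nu_x(f^{-1}e')\le C$, a spur bounds $\nu_{x'}(f^{-1}e')$. Then $(*)$ bounds $\nu_{h(x')}(e')$, and Lemma 4.1(b) bounds $d(h(x),h(x'))$. As $X$ is geodesic, $h$ is coarsely Lipschitz. So is $\bar h$.

For $e\in S_x$ we have $\nu_{h(x)}(fe)\le3$. By $(*)$ for $\bar h$, the numbers $\nu_{\bar hh(x)}(e)$ are uniformly bounded. Lemma 4.1(b) then bounds $d(x,\bar hh(x))$. Similarly, $h\bar h$ is at bounded distance from the identity. Hence $h$ is a quasi-isometry.

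**Step 3: the boundary map.** Let $\lambda$ be a $q$-line joining $\ell\in\mathcal P$, and let $a,b$ represent the points of $f\ell$. By $(*)$, the numbers $\nu_{h(x)}(f\ell)$ are bounded for $x\in\lambda$. Lemma 2.2(b) gives
$$h(\lambda)\subset N(a,k)\cup N(b,k)$$
for some $k$. By Lemma 2.2(a), both ends of the tamed image of $\lambda$ belong to $f\ell$. Since $\partial h$ is injective, $\partial h(\ell)=f\ell$. ∎

**Proof of Theorem A.** If $h$ is a $(K,K)$-quasi-isometry, taming gives
$$\nu_{h(x)}(\partial h(\ell))\le10K^3\nu_x(\ell).\tag{4.1}$$
Applying this to $h$ and to a quasi-inverse proves (1)⇒(2). The implication (2)⇒(3) is immediate.

Assume (3). After replacing $\psi$ by $\max\{\psi,3\}$, (1.1) also holds for intersecting pairs. Apply Theorem 4.2 to the set of all pairs in $Z$. Every point of $Z$ is the intersection of two pairs, so $\partial h=f$ on $Z$.

Finally, suppose $h_1$ and $h_2$ both induce $f$. Let $u$ be $h_1$ followed by a quasi-inverse of $h_2$. Then $\partial u$ fixes $Z$ pointwise. By (4.1), the numbers $\nu_{u(x)}(e)$, for $e\in S_x$, are uniformly bounded. By Lemma 4.1(b), $u$ is at bounded distance from the identity. ∎

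### Comparison with the classical cross-ratio

Call a set of pairs *uniformly Morse* if each pair $\ell$ in it is joined by a geodesic line $\sigma_\ell$, and all subrays of these lines satisfy (II) with $\kappa\equiv1$ and a common function $m'$.

**Lemma 4.3.** *On a uniformly Morse set of pairs, $(\ell|\ell')$ and $d(\sigma_\ell,\sigma_{\ell'})$ are bounded in terms of each other.*

*Proof.* A spur bounds the cross-ratio in terms of the distance.

For the converse, place the base point on $\sigma_\ell$. The second condition of Lemma 2.1(c) does not involve $\kappa$, so a line joining $\ell$ also joins it in $\partial_1X$. Lemma 2.2(b), with $\kappa\equiv1$, puts every $q$-line joining $\ell$ within $m'(9q,1)$ of $\sigma_\ell$. Hence $(\ell|\ell')<q$ implies $d(\sigma_\ell,\sigma_{\ell'})\le2m'(9q,1)$. ∎

In a hyperbolic space the set of all pairs is uniformly Morse, and distance between geodesics is the usual coarse form of the cross-ratio [P, Bow]. So Theorem A recovers Paulin's theorem. Lemma 4.3 also shows that, for homeomorphisms, the classical condition need only be tested at one gauge.

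**Corollary 4.4.** *Let $f:\partial_\kappa X\to\partial_\kappa Y$ be a homeomorphism. Suppose there is a set of pairs $\mathcal P$ such that $\mathcal P$ and $f\mathcal P$ are ample and uniformly Morse. If $d(\sigma_\ell,\sigma_{\ell'})$ and $d(\sigma_{f\ell},\sigma_{f\ell'})$ are bounded in terms of each other on $\mathcal P$, then $f$ is induced by a quasi-isometry.*

*Proof.* Lemma 4.3 and Theorem 4.2 give a quasi-isometry $h$ with $\partial h=f$ on $G\tau$. This set is dense by Corollary 5.2 below, and both maps are continuous. ∎

Distance between geodesics cannot replace our cross-ratio in Theorem A. Let $X$ be the universal cover of the wedge of a square torus and a circle, with group $\mathbb Z^2*\langle t\rangle$. Applying $(i,j)\mapsto(i,j+|i|)$ to every $\mathbb Z^2$-syllable defines a quasi-isometry. The geodesics joining the pairs
$$\{(-n,0)t^\infty,\ (n,0)t^\infty\}\qquad\text{and}\qquad\{t^\infty,\ (0,-n)t^\infty\}$$
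meet, but the geodesics joining the image pairs are at distance $n$.

## 5. Dynamics

**Proof of Theorem B(1).** Suppose triples $\tau_n$ converge to a triple of distinct points, and let $y_n$ be a centre of $\tau_n$. We first show that $(y_n)$ is bounded.

By surgery, for each side of $\tau_n$, the point $y_n$ lies on a 9-ray from $o$ to one of its two ends. So $y_n$ lies on 9-rays from $o$ to at least two points of $\tau_n$. If $(y_n)$ were unbounded, Proposition 2.6(c), with bridges of duration zero, would make a subsequence converge to two different points.

If the action on triples were not properly discontinuous, there would be distinct elements $g_n$ such that $\tau_n$ and $g_n\tau_n$ both converge in the space of distinct triples. Then both $(y_n)$ and $(g_ny_n)$ would be bounded, contradicting properness. ∎

**Lemma 5.1.** *Suppose $g_no\to\xi$ and $\zeta_n\in\partial_\kappa X$, but $g_n\zeta_n\not\to\xi$. Then there is $q'$ such that, for infinitely many $n$, the point $g_n^{-1}o$ lies on a $q'$-ray from $o$ to $\zeta_n$.*

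*Proof.* Along a subsequence there are $q$-rays $\beta_n$ from $o$ to $g_n\zeta_n$ converging to a ray $\beta$ that does not end at $\xi$. Let $p_n\in\beta_n$ be nearest to $g_no$.

Following $\beta_n$ to $p_n$ and then $[p_n,g_no]$ gives a $3q$-segment from $o$ to $g_no$. If $(p_n)$ were unbounded, a subsequence of these segments would converge to $\beta$, contradicting $g_no\to\xi$.

So $(p_n)$ is bounded. The $3q$-ray from $g_no$ through $p_n$ to $g_n\zeta_n$ therefore passes uniformly close to $o$. Insert a spur to $o$ and apply $g_n^{-1}$. ∎

**Proof of Theorem B(2).** If some subsequence of $(g_n^{-1}o)$ converges to a boundary point, pass to it and call the limit $\eta$. Otherwise choose $\eta$ arbitrarily.

Suppose uniform convergence fails on a compact set avoiding $\eta$. Then, along a subsequence, there are points $\zeta_n\to\zeta\ne\eta$ with $g_n\zeta_n$ outside a fixed neighbourhood of $\xi$. Note that $|g_n^{-1}o|=|g_no|\to\infty$. By Lemma 5.1 and Proposition 2.6(c), a subsequence of $(g_n^{-1}o)$ converges to $\zeta$. This contradicts the choice of $\eta$. ∎

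**Corollary 5.2.** *If $G$ acts cocompactly, every $G$-invariant subset of $\partial_\kappa X$ with at least two points is dense.*

*Proof.* Let $a$ represent $\xi$, and choose $g_no$ uniformly close to $a(n)$. Then $g_no\to\xi$ by Proposition 2.6(b). Apply Theorem B(2) to a point of the invariant set other than $\eta$. ∎

## 6. Baire category

The first lemma is a form of the detour characterization of hyperbolicity; compare [Bon].

**Lemma 6.1.** *Suppose $X$ is not hyperbolic. For arbitrarily large $T$ there are a geodesic $[x,y]$ of length $2T$, with midpoint $p$, and a path from $x$ to $y$ of duration at most $22T+3$ that avoids the open ball $B(p,T)$.*

*Proof.* Consider a geodesic $\sigma$ and a 3-segment $\gamma$ with the same endpoints, and put $T=\max_{p\in\sigma}d(p,\gamma)$.

Split $\gamma$ at any point $z$. By connectedness, some point of $\sigma$ is within $T$ of both halves. So $z$ lies on a subpath of $\gamma$ of duration at most $6T+3$ whose endpoints are within $T$ of $\sigma$. Thus $d(z,\sigma)\le7T+3$.

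Suppose these numbers $T$ had a common bound $T_0$. In a geodesic triangle $xyz$, let $w\in[x,y]$ be nearest to $z$. Apply the last estimate to $[z,w]\cdot[w,x]$ and $[z,w]\cdot[w,y]$. It puts $[x,y]$ within $7T_0+3$ of the other two sides, so $X$ would be hyperbolic.

Hence $T$ can be arbitrarily large. Let $p$ attain the maximum, and let $x,y\in\sigma$ be the two points at distance $T$ from $p$. From each of them, continue along $\sigma$ away from $p$ for distance $T$, or until an endpoint is reached. Then take a shortest geodesic to $\gamma$. The two landing points are at most $6T$ apart, so they are joined along $\gamma$ in time at most $18T+3$. The resulting path has the required properties. ∎

A geodesic ray $c$ from $o$ has a *$T$-defect* if some path of duration less than $23T$ joins $c(3T)$ to $c(5T)$ and has distance greater than $T/4$ from $c(4T)$. With non-strict inequalities we call this a *weak $T$-defect*. Lemma 2.4, with $K=100$, gives:

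> (D) A $\kappa$-Morse geodesic ray has no weak $T$-defect once $T$ is large enough.

Let $O_T$ be the set of points of $\partial_\kappa X$ all of whose representatives have a $T$-defect. This set is open. Indeed, suppose $\xi_n\to\xi$ and each $\xi_n$ has a representative without a $T$-defect. A subsequence of these rays converges to a representative of $\xi$. That ray has no $T$-defect either, because the defining inequalities are strict.

Put $V_j=\bigcup_{T\ge j}O_T$. These open sets decrease, and (D) gives
$$\bigcap_{j\ge1}V_j=\emptyset.\tag{6.1}$$

**Proposition 6.2.** *Suppose $X$ is not hyperbolic and $G$ acts cocompactly by isometries. For every $j$, every $\xi\in\partial_\kappa X$ lies in the closure of $G\xi\cap V_j$.*

*Proof.* Let $a$ represent $\xi$. Take geodesics $\sigma_n=[x_n,y_n]$, midpoints $p_n$ and detours $\delta_n$ from Lemma 6.1, with $T_n\to\infty$. Translate them so that $x_n$ is uniformly close to $a(3T_n)$. Choose $g_n\in G$ with $g_no$ uniformly close to $y_n$.

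For large $n$, the route along $\sigma_n$ from $g_no$ to $a(3T_n)$ is a 3-bridge. By Proposition 2.6, $g_no\to\xi$.

Choose a representative $c_n$ of $g_n\xi$, taking one without a $T_n$-defect whenever possible. Fix a nonprincipal ultrafilter $\omega$, and pass to the asymptotic cone $\lim_\omega(X,d/T_n,o)$. Write $A,B,c,\sigma,\delta,x,y,p$ for the limits of $a,g_na,c_n,\sigma_n,\delta_n,x_n,y_n,p_n$. Then $x=A(3)$ and $y=B(0)$.

**Step 1: every continuous curve joining two points of $A$ contains the segment of $A$ between them, and likewise for $B$.** This is the cut-point property familiar from [DMS].

Suppose a curve from $A(s)$ to $A(t)$ has distance $3\varepsilon>0$ from $A(u)$, where $s<u<t$. Choose a finite chain of points along it with gaps less than $\varepsilon$. Represent these points by sequences in $X$ and join them by geodesics.

For $\omega$-almost every $n$, this gives a path from $a(sT_n)$ to $a(tT_n)$ of duration at most $LT_n$, with $L$ fixed, at distance at least $\varepsilon T_n$ from $a(uT_n)$. This contradicts Lemma 2.4 with $K>2L/\varepsilon$. The statement for $B$ follows because $(g_n)$ induces an isometry of the cone taking $A$ to $B$.

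**Step 2: $A\cap\sigma=\{x\}$, $B\cap\sigma=\{y\}$, and $A\cap B=\emptyset$.** The path $\delta$ avoids the open unit ball about $p$, so it meets $\sigma$ only at $x$ and $y$. An arc in $\delta$ from $x$ to $y$ therefore forms a simple closed curve with $\sigma$. By Step 1, neither $A$ nor $B$ contains two points of a simple closed curve. This proves the first two assertions.

If $B$ met $A$, follow $\sigma$ from $x$ to $y$, and then follow $B$ to its first point in $A$. This curve meets $A$ only at its two distinct endpoints, contradicting Step 1.

**Step 3: $c(3)=x$ and $c(5)=y$.** For large $n$, the geodesic ray $g_n^{-1}c_n$ starts within $6T_n$ of $o$, and it ends at $\xi$. A point on it nearest to $o$ occurs by time $12T_n$. Surgery and Lemma 2.1(c) give
$$d\big(g_n^{-1}c_n(12T_n),a\big)\le M_a(3)\kappa(18T_n).$$
Hence $c(12)\in B$.

Let $t_1$ be the first time that $c$ meets $B$, and let $t_0<t_1$ be the last earlier time that it meets $A$. Follow $c[t_0,t_1]$, then $B$ back to $y$, then $\sigma$ back to $x$. This curve meets $A$ only at its endpoints, so $c(t_0)=x$ by Step 1.

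The reverse of $\sigma$, followed by $c[t_0,t_1]$, now meets $B$ only at its endpoints. So $c(t_1)=y$. Since $c$ is a geodesic, $t_0=3$ and $t_1=5$.

**Step 4: conclusion.** The point $c(4)$ is at distance 1 from $x$. If $d(c(4),\sigma)<1/3$, then $d(c(4),p)<2/3$, and so $d(c(4),\delta)>1/3$. Thus one of $\sigma,\delta$ has distance at least $1/3$ from $c(4)$.

Join the ends of the corresponding path $\sigma_n$ or $\delta_n$ to $c_n(3T_n)$ and $c_n(5T_n)$ by geodesics. This gives a $T_n$-defect of $c_n$ for $\omega$-almost every $n$. By the choice of $c_n$, we have $g_n\xi\in O_{T_n}$ for these $n$.

By Step 2, $B$ misses the base point of the cone. We may therefore pass to a subsequence along which, for some $\varepsilon>0$,
$$g_n\xi\in O_{T_n}\qquad\text{and}\qquad d(g_n^{-1}o,a)=d(o,g_na)\ge\varepsilon T_n.$$
If $g_n\xi\not\to\xi$, Lemmas 5.1 and 2.1(c) would put infinitely many $g_n^{-1}o$ in a fixed $N(a,k)$. That would give $\varepsilon T_n\le k\kappa(6T_n)$ infinitely often, which is impossible. Hence $g_n\xi\to\xi$. ∎

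**Proof of Theorem C.** Assume (1). By the Morse lemma, every geodesic ray $a$ from $o$ satisfies (II), with $M_a(q)=M(q)$ independent of $a$. This gives (4). It also shows $\partial_\kappa X\ne\emptyset$, since $X$ is unbounded.

Given boundary points $\xi_n$, pass to a subsequence whose representatives $a_n$ converge to a ray $a$. Every $q$-ray from $o$ to $\xi_n$ lies in $N(a_n,M(q))$, so every limit of such rays lies in $N(a,M(q))$. By Proposition 2.6(a), $\xi_n$ converges to the class of $a$. Since the boundary is metrizable, (2) follows.

The implication (2)⇒(3) is Baire's theorem.

If $X$ is not hyperbolic, the open sets $V_j$ are dense by Proposition 6.2. By (6.1), $\partial_\kappa X$ is meagre in itself. This proves (3)⇒(1).

Finally, suppose (4) holds and $X$ is not hyperbolic. Neither statement involves $\kappa$, so we may choose $\kappa$ with $\partial_\kappa X\ne\emptyset$. Using the density of the $V_j$, choose $T_j\ge j$ inductively so that
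$$O_{T_1}\cap\dots\cap O_{T_j}\ne\emptyset.$$
Let $c_j$ represent a point of this intersection, and let $c$ be a subsequential limit of the $c_j$. By Arzelà–Ascoli, $c$ has a weak $T_i$-defect for every $i$. By (D), applied to each sublinear $\kappa'$, the ray $c$ is not $\kappa'$-Morse for any $\kappa'$. This contradicts (4). ∎

**Proof of Theorem B(3).** By Proposition 6.2, every orbit meets every $V_j$. By (6.1), every orbit is infinite, and hence dense by Corollary 5.2.

Let $F$ be compact and let $U$ be nonempty and open. Choose $\xi\in U$ and, as in Corollary 5.2, elements $g_n$ with $g_no\to\xi$. Take a subsequence and a point $\eta$ as in Theorem B(2).

By Theorem C, the open set $\partial_\kappa X\setminus F$ is nonempty. So there is $g\in G$ with $g^{-1}\eta\notin F$. Then $gF$ is compact and avoids $\eta$, and $g_ngF\subset U$ for large $n$. ∎
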